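\documentclass[oneside]{amsart}

\usepackage{amsmath, amsthm, amsfonts, amssymb}
\usepackage[utf8]{inputenc}
\usepackage{enumerate}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\acc}[2]{{}^{#1}\hskip-0.2ex{#2}}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\Qbar}{{\overline{\mathbb Q}}}
\newcommand{\Gal}{\mathrm{Gal}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\M}{\mathrm{M}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Frob}{\operatorname{Frob}}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\p}{\mathfrak{p}}

\begin{document}
\title[Tensor decompositions via the endomorphism algebra]{Tate module tensor decompositions via the endomorphism algebra}
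\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Fit\'e and Guitart showed that the $\ell$-adic Tate module of a geometrically isotypic abelian variety over a number field is induced from a sum of tensor products of $\lambda$-adic representations with conjugates of an Artin representation. We give a short proof, in which the Artin factor is the simple module of the split endomorphism algebra and the other factor is its multiplicity space. The proof uses neither Faltings's theorems nor the theory of $k$-varieties, and it shows that the $\lambda$-adic factors form a compatible system.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

Let $k_0$ be a number field and let $A_0/k_0$ be a \emph{geometrically isotypic} abelian variety of dimension $g\geq 1$. Thus
$$
A_{0,\Qbar}\sim B^d\,,\qquad\text{with $B$ simple over $\Qbar$.}
$$
Write $M$ for the center of the division algebra $\End(B)$, and define $m,n\geq 1$ by $m=[M:\Q]$ and $n^2=[\End(B):M]$. Over a large enough extension of $k_0$, the endomorphisms break $V_\ell(A_0)\otimes\Qbar_\ell$ into $m$ pieces, each repeated $dn$ times. The main theorem of Fit\'e and Guitart \cite[Thm.~1.1]{FG22} says what remains of this structure over $k_0$ itself. The purpose of this note is to give a short proof of their theorem, in the following form.

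\begin{theorem}\label{theorem: main}
To $A_0$ one can attach:
\begin{enumerate}[i)]
\item a Galois extension $k/k_0$ such that $r=m/[k:k_0]$ is a positive integer;
\item a number field $F$;
\item a strictly compatible system $(U_\lambda)_\lambda$ of $F$-rational $\lambda$-adic representations of $G_k$ of dimension $2g/(dnm)$, indexed by the primes of $F$; and
\item a representation $W$ of $G_k$ over $F$, of dimension $dn$ and with finite image;
\end{enumerate}
with the following property. For every prime $\ell$ there are embeddings $\sigma_1,\dots,\sigma_r$ of $F$ into $\Qbar_\ell$, with associated primes $\lambda_1,\dots,\lambda_r$, such that
$$
V_\ell(A_0)\otimes\Qbar_\ell\simeq \Ind_{k_0}^k\left(\bigoplus_{i=1}^r U_{\sigma_i}\otimes_{\Qbar_\ell}W_{\sigma_i}\right)
$$
as $\Qbar_\ell[G_{k_0}]$-modules. Here $U_{\sigma_i}=U_{\lambda_i}\otimes_{F_{\lambda_i},\sigma_i}\Qbar_\ell$ and $W_{\sigma_i}=W\otimes_{F,\sigma_i}\Qbar_\ell$.
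\end{theorem}

In \cite{FG22} the factors $U_{\sigma_i}$ and $W$ are written $V_{\lambda_i}(B)^{\alpha_B}$ and $V(B,A)^{\alpha_B}$, and $A_0$ is taken to be simple over $k_0$, which we will not need.

The proof works with the algebra $R=\End(A_{0,\Qbar})$ instead of the variety $B$. After an extension of scalars, $R$ becomes a matrix algebra $\End_F(W)$. By Tate's lifting theorem, the action of $G_k$ on this algebra comes from an action $\theta$ on $W$. This is the only Galois action that has to be constructed: the other factor is
$$
U_\sigma=\Hom_R(W_\sigma,V_\ell(A_0)\otimes\Qbar_\ell)\,,
$$
and the isomorphism is evaluation of maps. This is done in Section~\ref{section: decomposition}. Since each $\theta(s)^{-1}$ is a linear combination of endomorphisms of $A_{0,\Qbar}$, the Frobenius traces on $U_\sigma$ are linear combinations of traces of endomorphisms of the reductions of $A_0$. This gives rationality and compatibility in Section~\ref{section: system}, and ends the proof. Beyond linear algebra and basic facts on abelian varieties, we use only Tate's theorem (Theorem~\ref{theorem: Tate}), on which \cite{FG22} also relies, and Weil's theorem that the trace of an endomorphism is rational and independent of $\ell$.

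Let us compare this with the earlier proofs. Special cases were obtained in \cite{Fit13}, \cite{FS14}, and \cite{Tay20}. In the general case, Fit\'e and Guitart show that $B$ is a $k$-variety, trivialize the associated $2$-cocycle, and build the two factors by twisting with the resulting cochain and its inverse. They then compare the tensor product with the Tate module by means of Faltings's semisimplicity theorem, and pass from $k$ to $k_0$ using a result of Milne \cite{Mil72} on restriction of scalars and a computation of traces. They verify rationality in \cite[\S3]{FG22}, for varieties potentially of $\GL_2$-type, through an auxiliary abelian variety. Of these ingredients we keep only Tate's theorem. Mudigonda \cite[Thm.~1.3, Cor.~1.4]{Mud26} has recently obtained the decomposition at the level of compatible systems for geometrically simple $A_0$. He describes his proof for a fixed $\ell$ as essentially the same as that of \cite{FG22}.

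Another route is Clifford theory \cite{Cli37}. Adapting a result of Katz, Patrikis \cite[Prop.~3.4.1]{Pat19} uses it with Tate's theorem to write any irreducible $\ell$-adic representation of $G_{k_0}$ as the induction of the tensor product of a Lie irreducible representation and an Artin representation. To apply this to $A_0$ one needs Faltings's semisimplicity theorem, and then his isogeny theorem to identify the constituents. The lifts are chosen separately for each $\ell$ and each constituent, so a common Artin factor and rationality require further arguments.

Our argument borrows the use of multiplicity spaces from Clifford theory, but puts $R$ in the place of the normal subgroup. The gain is that modules over $R\otimes\Qbar_\ell$ are automatically semisimple, and that $R$ does not depend on $\ell$. The idea of applying the Skolem--Noether theorem to the Galois action on $R$ comes from work of Ribet \cite{Rib92} and Pyle \cite{Pyl04} on varieties of $\GL_2$-type; see also \cite[\S3]{FFG24}. Section~\ref{section: system} adapts the classical proof of rationality for a field of endomorphisms defined over the base (see \cite[Thm.~2.1.2]{Rib76}).

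Section~\ref{section: comparison} is not needed for Theorem~\ref{theorem: main}. There we check that the factors defined in \cite{FG22} are instances of ours, so that we also recover the more precise statement \cite[Thm.~2.9]{FG22}. The application of the decomposition to the Sato--Tate conjecture \cite[Thm.~1.2]{FG22} is not reproved here.

\subsection*{Conventions and notations.}
Groups of homomorphisms of abelian varieties are always tensored with $\Q$, and $V_\ell$ denotes the rational Tate module. The absolute Galois group of a number field $k\subseteq\Qbar$ is written $G_k$, and $\Ind^k_{k_0}$ is induction from $G_k$ to $G_{k_0}$. Galois groups act trivially on fields of coefficients. An embedding $\sigma\colon F\hookrightarrow\Qbar_\ell$ determines a prime $\lambda$ of $F$ above $\ell$ and extends to the completion $F_\lambda$. A family $(U_\lambda)_\lambda$ of continuous representations of $G_k$ over the fields $F_\lambda$ is an \emph{$F$-rational strictly compatible system} if, for all primes $\p$ of $k$ outside a finite set, there is $P_\p\in F[T]$ with the following property: whenever $\lambda$ and $\p$ have different residue characteristics, $U_\lambda$ is unramified at $\p$ and an arithmetic Frobenius element $\Frob_\p$ has characteristic polynomial $P_\p$ on it.

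\section{The tensor decomposition}\label{section: decomposition}

Set $R=\End(A_{0,\Qbar})\simeq\M_d(\End(B))$ and $N=dn$. Then $R$ is a central simple $M$-algebra of dimension $N^2$. The group $G_{k_0}$ acts on $R$ by ring automorphisms $\varphi\mapsto\acc s\varphi$. The kernel of this action is $G_{K_0}$, where $K_0/k_0$ is the finite Galois extension known as the endomorphism field. As operators on $V_\ell(A_0)$, we have
\begin{equation}\label{equation: rule}
s\circ\varphi=\acc s\varphi\circ s
\end{equation}
for all $s\in G_{k_0}$ and $\varphi\in R$.

The action on $R$ preserves the center $M$. Let $G_k$ be the kernel of the action on $M$, and let $M_0=M\cap\End(A_0)$ be the field of invariants. Then $k/k_0$ is a Galois subextension of $K_0/k_0$ whose group acts faithfully on $M$. Hence $M/M_0$ is Galois and
\begin{equation}\label{equation: galois}
\Gal(k/k_0)\simeq\Gal(M/M_0)\,.
\end{equation}
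In particular $r=m/[k:k_0]$ equals $[M_0:\Q]$. We write $A=A_0\times_{k_0}k$, so that $M\subseteq\End(A)$.

\begin{definition}\label{definition: splitting}
Let $F$ be a number field containing $M$. A \emph{splitting module} over $F$ is an $R\otimes_MF$-module $W$ of dimension $N$ over $F$, together with a representation $\theta\colon G_k\rightarrow\GL_F(W)$ with open kernel, such that \eqref{equation: rule} holds on $W$ for all $s\in G_k$ and $\varphi\in R$.
\end{definition}

For such a $W$, the map $R\otimes_MF\rightarrow\End_F(W)$ is an isomorphism, since its source is simple and both sides have dimension $N^2$. The existence of $W$ comes from the following classical result.

\begin{theorem}[Tate; see {\cite[\S6.1, Thm.~4]{Ser77}}]\label{theorem: Tate}
For a number field $k$ we have $H^2(G_k,\Qbar^\times)=0$, where $\Qbar^\times$ is discrete with trivial action.\footnote{The reference uses $\C^\times$. This makes no difference, as $\C^\times/\Qbar^\times$ is uniquely divisible.} Consequently, every homomorphism $G_k\rightarrow\PGL_N(\Qbar)$ with open kernel lifts to a homomorphism $G_k\rightarrow\GL_N(\Qbar)$ with open kernel.
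\end{theorem}

\begin{lemma}\label{lemma: W}
There is a splitting module over some number field $F$.
\end{lemma}

\begin{proof}
Embed $M$ in $\Qbar$ and identify $R\otimes_M\Qbar$ with $\M_N(\Qbar)$. Since $G_k$ fixes $M$, it acts on this algebra by $\Qbar$-linear automorphisms. These are inner by the Skolem--Noether theorem, so the action is a homomorphism $G_k\rightarrow\PGL_N(\Qbar)$, with kernel $G_{K_0}$. Let $\theta$ be a lift as in Theorem~\ref{theorem: Tate}. Then
$$
\theta(s)\,\varphi\,\theta(s)^{-1}=\acc s\varphi\qquad\text{for $s\in G_k$ and $\varphi\in R$.}
$$
Let $F$ be generated over $M$ by the entries of the finitely many matrices $\theta(s)$ and by those of an $M$-basis of $R$. Then $W=F^N$ is a splitting module.
\end{proof}

Fix any splitting module $W$ over a number field $F$. Let $\ell$ be a prime and put $V=V_\ell(A_0)\otimes_{\Q_\ell}\Qbar_\ell$. The action of $M$ gives a decomposition
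\begin{equation}\label{equation: eigenspaces}
V=\bigoplus_{\tau\colon M\hookrightarrow\Qbar_\ell}V_\tau\,,\qquad V_\tau=\{v\in V\mid av=\tau(a)v\text{ for all }a\in M\}\,.
\end{equation}
Each $V_\tau$ is stable under $R$ and under $G_k$. It has dimension $2g/m$, because $V$ is obtained by extension of scalars from $H_1(A_0(\C),\Q)$, which is an $M$-vector space of that dimension.

Given $\sigma\colon F\hookrightarrow\Qbar_\ell$, abbreviate $V_{\sigma|_M}$ to $V_\sigma$ and define
$$
W_\sigma=W\otimes_{F,\sigma}\Qbar_\ell\,,\qquad U_\sigma=\Hom_{R\otimes_\Q\Qbar_\ell}(W_\sigma,V)\,.
$$
The group $G_k$ acts continuously on $\Hom_{\Qbar_\ell}(W_\sigma,V)$ by $s\cdot f=s\circ f\circ\theta(s)^{-1}$. Since \eqref{equation: rule} holds both on $W_\sigma$ and on $V$, if $f$ commutes with $\varphi$ then $s\cdot f$ commutes with $\acc s\varphi$. Therefore $U_\sigma$ is a subrepresentation.

\begin{proposition}\label{proposition: evaluation}
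The map $f\otimes w\mapsto f(w)$ is an isomorphism of $\Qbar_\ell[G_k]$-modules
$$
U_\sigma\otimes_{\Qbar_\ell}W_\sigma\simeq V_\sigma\,.
$$
It is $R$-linear for the action of $R$ on the second factor. Moreover, $U_\sigma$ has dimension $2g/(dnm)$.
\end{proposition}

\begin{proof}
As $M$ acts on $W_\sigma$ through $\sigma$, every $f\in U_\sigma$ takes values in $V_\sigma$. The map is $R$-linear by the definition of $U_\sigma$, and it is $G_k$-equivariant because $(s\cdot f)(\theta(s)w)=s(f(w))$.

To see that it is bijective, we may forget the Galois action. The space $V_\sigma$ is a module over the matrix algebra $R\otimes_{M,\sigma}\Qbar_\ell=\End_{\Qbar_\ell}(W_\sigma)$, so it is a direct sum of copies of $W_\sigma$. The endomorphisms of the module $W_\sigma$ are the scalars, so the inclusions $f_1,\dots,f_h$ of these copies form a basis of $U_\sigma$. The map sends $f_j\otimes W_\sigma$ isomorphically onto the $j$-th copy, and is thus bijective. Finally, $hN=2g/m$.
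\end{proof}

\begin{theorem}\label{theorem: induction}
Let $\sigma_1,\dots,\sigma_r\colon F\hookrightarrow\Qbar_\ell$ be any extensions of the $r$ embeddings of $M_0$ into $\Qbar_\ell$. Then, as $\Qbar_\ell[G_{k_0}]$-modules,
$$
V\simeq\bigoplus_{i=1}^r\Ind^k_{k_0}\left(U_{\sigma_i}\otimes_{\Qbar_\ell}W_{\sigma_i}\right)\,.
$$
\end{theorem}

\begin{proof}
By \eqref{equation: rule}, an element $t\in G_{k_0}$ carries $V_\tau$ onto $V_{\tau\circ t^{-1}}$. By \eqref{equation: galois}, every embedding of $M$ equals $\sigma_i|_M\circ t^{-1}$ for a unique $i$ and a unique $t\in G_{k_0}/G_k$. So \eqref{equation: eigenspaces} reads
$$
V=\bigoplus_{i=1}^r\ \bigoplus_{t\in G_{k_0}/G_k}t(V_{\sigma_i})\,.
$$
The inner sum is $\Ind^k_{k_0}(V_{\sigma_i})$ by the definition of induction, and we conclude by Proposition~\ref{proposition: evaluation}.
\end{proof}

\begin{remark}
Tate's theorem also holds for local fields \cite[\S6.1]{Ser77}. This section therefore applies equally when $k_0$ is a $p$-adic field, where the Tate module need not be semisimple and the isogeny theorem fails.
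\end{remark}

\section{The compatible system $(U_\lambda)_\lambda$}\label{section: system}

Keep the splitting module $W$ of Section~\ref{section: decomposition}. For a prime $\lambda$ of $F$ above $\ell$, define
$$
U_\lambda=\Hom_{R\otimes_\Q F_\lambda}\left(W\otimes_FF_\lambda,\ V_\ell(A_0)\otimes_{\Q_\ell}F_\lambda\right)\,,
$$
with $G_k$ acting as before. Forming this space commutes with extension of scalars, so $U_\sigma=U_\lambda\otimes_{F_\lambda,\sigma}\Qbar_\ell$ whenever $\sigma$ determines $\lambda$. We first express its character in terms of the Tate module.

\begin{lemma}\label{lemma: trace}
For each $s\in G_k$ there are finitely many $\varphi_j\in R$ and $c_j\in F$ such that, for all $\ell$ and all $\sigma\colon F\hookrightarrow\Qbar_\ell$,
$$
\Tr(s\mid U_\sigma)=\frac1N\sum_j\sigma(c_j)\Tr\left(\varphi_j\circ s\mid V_\ell(A_0)\right)\,.
$$
\end{lemma}

\begin{proof}
The algebra $M\otimes_\Q F$ is a product of fields, and the multiplication map $M\otimes_\Q F\rightarrow F$ is the projection onto one of them. Let $e$ be the corresponding idempotent. It maps to $1$ in $F$, and it is killed by $a\otimes1-1\otimes a$ for every $a\in M$. Choose $y\in R\otimes_\Q F$ acting on $W$ as $\theta(s)^{-1}$, and write $ey=\sum_j\varphi_j\otimes c_j$.

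Now let $R\otimes_\Q F$ act on $V$, with $F$ acting through $\sigma$. The two properties of $e$ show that it is the identity on $V_\sigma$ and zero on the other $V_\tau$. Hence $ey\circ s$ vanishes on the latter, while on $V_\sigma\simeq U_\sigma\otimes W_\sigma$ it acts as
$$
(1\otimes\theta(s)^{-1})\circ(s\otimes\theta(s))=s\otimes1\,.
$$
Its trace on $V$ is therefore $N\Tr(s\mid U_\sigma)$.
\end{proof}

We recall two standard facts. Let $\p$ be a prime of good reduction for $A$, fix a place of $\Qbar$ above it, and let $\tilde A$ be the reduction of $A_\Qbar$ at this place. Let $\ell$ be prime to~$\p$.
\begin{enumerate}[a)]
\item Reduction identifies $V_\ell(A)$ with $V_\ell(\tilde A)$. Inertia acts trivially, $\Frob_\p$ acts as the Frobenius endomorphism $\pi\in\End(\tilde A)$, and each $\varphi\in R$ acts as its reduction $\tilde\varphi\in\End(\tilde A)$ (see \cite[\S1]{ST68}).
\item The trace on $V_\ell(\tilde A)$ of an element of $\End(\tilde A)$ is a rational number independent of $\ell$ (Weil; see \cite[\S19, Thm.~4]{Mum74}).
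\end{enumerate}

\begin{proposition}\label{proposition: compatible}
The family $(U_\lambda)_\lambda$ is an $F$-rational strictly compatible system.
\end{proposition}

\begin{proof}
Let $\p$ be a prime of good reduction for $A$ at which $\theta$ is unramified, and let $\ell$ be prime to $\p$. Then $U_\sigma\subseteq\Hom_{\Qbar_\ell}(W_\sigma,V)$ is unramified at $\p$. For $\nu\geq1$, apply Lemma~\ref{lemma: trace} to $s=\Frob_\p^\nu$. By a) and b), we obtain
$$
\Tr(\Frob_\p^\nu\mid U_\sigma)=\sigma(b_\nu)\,,\qquad\text{where }b_\nu=\frac1N\sum_jc_j\Tr(\tilde\varphi_j\circ\pi^\nu)\in F
$$
depends neither on $\ell$ nor on $\sigma$. By Newton's identities, the characteristic polynomial of $\Frob_\p$ on $U_\sigma$ is then the image under $\sigma$ of a polynomial $P_\p\in F[T]$ determined by the $b_\nu$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theorem: main}]
Take $k$ as in \eqref{equation: galois}, and take $F$ and $W$ from Lemma~\ref{lemma: W}. Propositions~\ref{proposition: evaluation} and~\ref{proposition: compatible} give iii), and Theorem~\ref{theorem: induction} gives the isomorphism.
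\end{proof}

\begin{remark}
As in \cite{FG22}, different $\sigma_i$ may determine the same prime. For a given $\ell$ this can be avoided. Choose a number field $F'$ of degree at least $r$, linearly disjoint from $F$, in which $\ell$ splits completely; for instance, adjoin to $\Q$ the square roots of several large primes congruent to $1$ modulo $8\ell$. Then replace $W$ by $W\otimes_FFF'$, and extend the $\sigma_i$ by distinct embeddings $F'\hookrightarrow\Q_\ell$.
\end{remark}

\begin{remark}
Faltings's theorems \cite{Fal83} enter only if one also wants the $U_\sigma$ to be strongly irreducible. Let $L/k$ be finite with $G_L\subseteq\ker\theta$, so that $L\supseteq K_0$. They say that $V$ is a semisimple $G_L$-module with commutant $R\otimes_\Q\Qbar_\ell$. Thus $\Hom_{G_L}(V_\tau,V_{\tau'})$ has dimension $N^2$ if $\tau=\tau'$, and is zero otherwise. Since $V_\sigma\simeq U_\sigma^{\oplus N}$ as $G_L$-modules, $U_\sigma|_{G_L}$ is irreducible and determines $\sigma|_M$. This recovers \cite[Prop.~2.8]{FG22}.
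\end{remark}

\section{The factors in terms of $B$}\label{section: comparison}

The statement \cite[Thm.~2.9]{FG22} contains two further assertions: that $B$ is a $k$-variety, and that the decomposition holds with certain explicit factors built from $B$. We now deduce both. Choose a finite Galois extension $K/k_0$ containing $K_0$ over which $B$, its endomorphisms, and an isogeny $A_{0,\Qbar}\sim B^d$ are defined. Fix $\iota\colon B\rightarrow A_K$ and $q\colon A_K\rightarrow B$ with $q\iota=1$.

\begin{lemma}\label{lemma: kvariety}
The variety $B$ is a $k$-variety: for each $s\in\Gal(K/k)$ there is an isogeny $\mu_s\colon\acc sB\rightarrow B$ with $\mu_s\,\acc s\beta=\beta\mu_s$ for all $\beta\in\End(B)$.
\end{lemma}

\begin{proof}
By the Skolem--Noether theorem there is $u\in R^\times$ with $\acc s\varphi=u\varphi u^{-1}$ for all $\varphi\in R$. Put $\mu_s=q\,u^{-1}\,\acc s\iota$. It is an isogeny, since $\mu_s\circ(\acc sq\,u\,\iota)=q(\iota q)\iota=1$. For $\beta\in\End(B)$ and $\varphi=\iota\beta q$, we have
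\[
\mu_s\,\acc s\beta=q\,u^{-1}\,\acc s\varphi\,\acc s\iota=q\,\varphi\,u^{-1}\,\acc s\iota=\beta\mu_s\,.\qedhere
\]
\end{proof}

The factors of \cite[\S2]{FG22} are defined as follows. Take any isogenies $\mu_s$ as in the lemma, with $\mu_1=1$. By Theorem~\ref{theorem: Tate}, the $M^\times$-valued cocycle $\mu_{st}\,\acc s\mu_t^{-1}\mu_s^{-1}$ satisfies
\begin{equation}\label{equation: alpha}
\mu_{st}\,\acc s\mu_t^{-1}\mu_s^{-1}=\alpha_B(s)\alpha_B(t)\alpha_B(st)^{-1}
\end{equation}
for some locally constant $\alpha_B\colon G_k\rightarrow\Qbar^\times$. Take a maximal subfield $E$ of $\End(B)$ and a number field $F\supseteq E$ in which $\alpha_B$ takes its values. The first factor is
$$
V(B,A)^{\alpha_B}=\Hom(B,A_K)\otimes_EF\,,\qquad \theta(s)(\psi\otimes1)=\acc s\psi\,\mu_s^{-1}\otimes\alpha_B(s)^{-1}\,.
$$
The second is $V_\lambda(B)^{\alpha_B}=V_\ell(B)\otimes_{E\otimes\Q_\ell,\sigma}\Qbar_\ell$, of dimension $2g/(dnm)$. We identify it with the subspace of $V_\ell(B)\otimes\Qbar_\ell$ on which $E$ acts through $\sigma$. An element $s\in G_k$ acts on it by $s*v=\sigma(\alpha_B(s))\,\mu_s(\acc sv)$.

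\begin{proposition}\label{proposition: comparison}
The space $W=V(B,A)^{\alpha_B}$ is a splitting module, and for this choice $U_\sigma\simeq V_\lambda(B)^{\alpha_B}$. Hence Theorem~\ref{theorem: induction} and Proposition~\ref{proposition: compatible} hold for these factors.
\end{proposition}

\begin{proof}
The space $W$ has dimension $dn$ over $F$, and $R\otimes_MF$ acts on it by composition on the left. The maps $\theta(s)$ are well defined by Lemma~\ref{lemma: kvariety}, and $\theta$ is a locally constant homomorphism by \eqref{equation: alpha}. Relation \eqref{equation: rule} holds because $\acc s(\varphi\psi)=\acc s\varphi\,\acc s\psi$. So $W$ is a splitting module.

For $v\in V_\lambda(B)^{\alpha_B}$, put $f_v(\psi\otimes1)=\psi(v)$. Since $E$ acts on $v$ through $\sigma$, this defines an element $f_v$ of $U_\sigma$. The map $v\mapsto f_v$ is injective, as $q(f_v(\iota\otimes1))=v$, and so it is bijective by comparing dimensions. Finally,
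$$
f_{s*v}\big(\theta(s)(\psi\otimes1)\big)=\acc s\psi\,\mu_s^{-1}\mu_s(\acc sv)=s\big(f_v(\psi\otimes1)\big)\,,
$$
which says that $f_{s*v}=s\cdot f_v$.
\end{proof}

\end{document}
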